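\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Euler polygons and noncontractible periodic orbits]
{Euler polygons in the cotangent bundle of a closed Finsler manifold
and noncontractible periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the following theorem of Gong and Xue. Let $H$ be
a time-periodic Hamiltonian with compact support in the open unit disk cotangent
bundle of a closed Finsler manifold. If, on the zero section, $H$ is at least the
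minimal length of a nontrivial free homotopy class $\alpha$, then $H$ has a
$1$-periodic orbit in the class $-\alpha$. The earlier proofs rest on Floer
homology. Ours uses a Riemann sum for the action, the Brouwer degree and the
Arzel\`a--Ascoli theorem. It also yields the action estimate and the value of the
BPS capacity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a sharp criterion for a compactly supported Hamiltonian on a
disk cotangent bundle to have a $1$-periodic orbit in a prescribed free homotopy
class. After the work of Gatien and Lalonde~\cite{GL}, the criterion was found by
Biran, Polterovich and Salamon~\cite{BPS} for flat tori and negatively curved
manifolds. Weber~\cite{We} proved it for all closed Riemannian manifolds. Gong
and Xue~\cite{GX} proved it for all closed Finsler manifolds, as Irie had
conjectured.

All the proofs that we know go through Floer homology. In \cite{We,GX} the
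Hamiltonian is placed between two radial ones, whose filtered Floer homology is
computed from the homology of the free loop space. As Benedetti and
Kang~\cite[\S1.2]{BK} explain, this amounts to a bound by positive symplectic
homology followed by the filtered Viterbo isomorphism. In the Finsler case,
\cite{GX} also has to smooth the squared metric along the zero section.

Our purpose is to prove the theorem of Gong and Xue by finite-dimensional
calculus. We replace the action by its Riemann sum on closed $N$-gons, find one
almost critical $N$-gon for each large $N$, and let $N\to\infty$. There are three
steps.
\begin{enumerate}
\item The fiber over a short polygon cannot be pushed off the zero section, on
which the sum is large. Hence the sum stays large along some descending flow line
(Lemma~\ref{lem:link}).
\item Along this flow line $\sum|p_i|^2$ decreases at a definite rate whenever
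all vertices are outside a fixed disk bundle. Hence some almost critical polygon
has a vertex inside that disk bundle (Lemma~\ref{lem:return}).
\item Such a polygon is a bounded approximate solution of Euler's scheme for
Hamilton's equations (Lemma~\ref{lem:euler}).
\end{enumerate}
We never need an exact critical point of the sum, so no generating function has
to be constructed and no Palais--Smale condition has to be checked. Because of
step~(2), the slope of the Hamiltonian at infinity need not avoid the length
spectrum. No fact about closed geodesics or about the homology of loop spaces is
used.

The ingredients have a long history. Step~(1) is the degree argument of
Rabinowitz's saddle point theorem~\cite{Ra}. The closest variational work is that
of Hofer and Viterbo~\cite{HV}, simplified by Asselle and Starostka~\cite{AS}.
They find closed characteristics near a hypersurface by a minimax over fibers in
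an infinite-dimensional bundle of loops, and \cite{HV} also passes to the limit
in a family of approximate problems. Extending a Hamiltonian at infinity and
recognizing the unwanted orbits by their action is a standard device, found in
\cite{HV,BPS,We}. So is pairing the gradient with $p$, which underlies step~(2);
see for instance \cite[\S2]{AS}. Time discretization of the action goes back to
Chaperon~\cite{Ch}. It was carried out on cotangent bundles, with exact
generating functions, by Gol\'e~\cite{Go}, Viterbo~\cite{Vi} and Kragh~\cite{Kr}.
The idea of stopping the base component of the flow on polygons with a long edge
comes from these finite-dimensional reductions, in particular \cite{Kr}. Our
contribution is the short route through (1)--(3) to the sharp theorem. No result
of the papers just mentioned is used in the proofs.

\subsection{Finsler geometry}
Throughout, $M$ is a closed connected smooth manifold, which we also regard as
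the zero section of $T^*M$. A \emph{Finsler metric} is a continuous function
$F:TM\to[0,\infty)$, positively homogeneous of degree one in the fibers, such
that away from the zero section $F$ is smooth and $F^2$ has positive definite
fiberwise Hessian. Put
\[
F^*(x,p):=\max_{F(x,v)\le1}\langle p,v\rangle,\qquad
D^FT^*M:=\{F^*<1\}\subset T^*M.
\]
The function $F^*$ is a Finsler norm on $T^*M$, see \cite{Sh}. In particular it
is continuous, positively homogeneous of degree one, and smooth and positive away
from the zero section. By definition,
\begin{equation}\label{e:dual}
\langle p,v\rangle\le F^*(x,p)\,F(x,v).
\end{equation}
Let $S^1=\R/\Z$. For a nontrivial free homotopy class $\alpha$ of loops in $M$,
set
\[
l^F_\alpha:=\inf\Big\{\int_0^1F(\gamma,\dot\gamma)\,dt\ \Big|\
\gamma\in C^\infty(S^1,M),\ [\gamma]=\alpha\Big\}.
\]
This number is positive because $M$ is compact. The class of the reversed loops
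is written $-\alpha$. The class of a loop in $T^*M$ is that of its projection.

\subsection{Main result}
We keep the conventions of \cite{GX}: $\lambda_0=p\,dx$, $\omega_0=d\lambda_0$
and $\omega_0(X_H,\cdot)=-dH_t$. The action of a loop $z$ is
\[
\mathscr A_H(z):=\int_{S^1}z^*\lambda_0-\int_0^1H(t,z(t))\,dt .
\]

\begin{theorem}[{\cite[Theorem~1.1]{GX}}]\label{thm:main}
Let $F$ be a Finsler metric on $M$ and $\alpha$ a nontrivial free homotopy class.
Suppose that $H\in C^\infty(S^1\times T^*M)$ has compact support in
$S^1\times D^FT^*M$ and that $H\ge l^F_\alpha$ on $S^1\times M$. Then $X_H$ has a
$1$-periodic orbit in the class $-\alpha$.
\end{theorem}

Reversing time reduces this to the next statement, which also estimates the
action. For $c>0$, let $\mathscr K_c$ be the set of
$K\in C_0^\infty(S^1\times D^FT^*M)$ with $K\le-c$ on $S^1\times M$.

\begin{theorem}\label{thm:action}
If $\alpha$ is nontrivial and $c\ge l_\alpha^F$, then every $K\in\mathscr K_c$
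has a $1$-periodic orbit $z$ in the class $\alpha$ with $\mathscr A_K(z)\ge c$.
\end{theorem}

For $a\in[-\infty,\infty)$, the \emph{BPS capacity}
$C_{\rm BPS}(D^FT^*M,M;\alpha,a)$ of \cite{BPS} is the infimum of those $c>0$ for
which every $K\in\mathscr K_c$ has a $1$-periodic orbit in the class $\alpha$ with
action at least $a$. For $a=-\infty$ there is no condition on the action.

\begin{theorem}[{\cite[Theorems~1.3 and~7.3]{GX}}]\label{thm:cap}
For every nontrivial $\alpha$ and every $a\in[-\infty,\infty)$,
\[
C_{\rm BPS}(D^FT^*M,M;\alpha,a)=\max\{l^F_\alpha,a\}.
\]
\end{theorem}

The computations of filtered Floer and symplectic homology in \cite{GX} are of
independent interest. We neither use nor reprove them.

Section~\ref{s:discrete} sets up the discrete action and its flow. In
Section~\ref{s:action} we state three lemmas and deduce
Theorem~\ref{thm:action}. Theorem~\ref{thm:cap} is proved in
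Section~\ref{s:cap}, and Theorem~\ref{thm:main} in Section~\ref{s:main}. The
lemmas are proved in Section~\ref{s:tech}.

\subsection{Applications}
Gong and Xue derive their applications from Theorems~\ref{thm:main}
and~\ref{thm:cap}, so these derivations no longer depend on Floer theory. Our
argument also applies directly to metrics which are neither smooth nor convex.

\begin{corollary}\label{cor:cont}
Theorems~\ref{thm:main} and~\ref{thm:action} hold for every continuous
$F:TM\to[0,\infty)$ that is positively homogeneous of degree one and positive
away from the zero section.
\end{corollary}

For example, take $F(x,v)=\sum R_i|v_i|$ on $\T^n$, with $R_i>0$, and let
$\alpha\in\Z^n\setminus\{0\}$. Then every Hamiltonian with compact support in
$S^1\times\T^n\times\prod(-R_i,R_i)$ that is at least $\sum R_i|\alpha_i|$ on the
zero section has a $1$-periodic orbit in the class $\alpha$. This is the case of
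a conjecture of Kawasaki that was settled in \cite{GX}.

\section{The discrete action functional on the cotangent bundle}\label{s:discrete}

Fix $\alpha$, $c$ and $K$ as in Theorem~\ref{thm:action}. The constants denoted
by $C$, and those implicit in $O(\cdot)$, never depend on the number $N$ of
vertices or on the point considered.

\subsection{Hamilton's equations in Euclidean space}
Embed $M$ in some $\R^d$. The Euclidean inner product identifies $T^*M$ with the
closed submanifold
\[
TM=\{(x,p)\mid x\in M,\ p\in T_xM\}\subset\R^{2d},
\]
and $\lambda_0$ with $\langle p,dx\rangle$. Let $P_x$ be the orthogonal projection
of $\R^d$ onto $T_xM$. By Taylor's formula and compactness, there is $C_0$ such
that for all $x,y\in M$
\begin{equation}\label{e:chord}
|(I-P_x)(y-x)|\le C_0|y-x|^2,\qquad \|P_x-P_y\|\le C_0|x-y|.
\end{equation}
Differentiating $p=P_xp$, we see that a vector $(\xi,\eta)$ tangent to $TM$ at
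$(x,p)$ satisfies
\begin{equation}\label{e:tangent}
\xi\in T_xM,\qquad (I-P_x)\eta=(d_\xi P)p .
\end{equation}
So $(\xi,\eta)\mapsto(\xi,P_x\eta)$ is an isomorphism
$T_{(x,p)}TM\to T_xM\oplus T_xM$. This is the Levi-Civita splitting: along a
curve, $P_x\dot p$ is the covariant derivative of $p$. For a function $G$ on $TM$,
define $\nabla_xG,\nabla_pG\in T_xM$ by
\[
dG(\xi,\eta)=\langle\nabla_xG,\xi\rangle+\langle\nabla_pG,P_x\eta\rangle .
\]
Since $\omega_0((\xi,\eta),(\xi',\eta'))
=\langle P_x\eta,\xi'\rangle-\langle P_x\eta',\xi\rangle$, the vector $X_G$ is the
tangent vector $(\xi,\eta)$ with
\begin{equation}\label{e:ham}
\xi=\nabla_pG,\qquad P_x\eta=-\nabla_xG .
\end{equation}

\subsection{A Hamiltonian linear at infinity}
Choose $0<\rho<b<1$ with $K$ supported in $S^1\times\{F^*<\rho\}$. Then choose $s$
with
\[
sb<c<s .
\]
Smoothing the corner of $r\mapsto s\max\{r-b,0\}$ gives a smooth convex function
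$h$ that vanishes on $[0,\rho]$ and equals $s(r-b)$ for large $r$. Put
\[
G:=K+h\circ F^*,\qquad Q:=\langle p,\nabla_pG\rangle-G,\qquad D:=\{F^*\le\rho\}.
\]
The function $G$ is smooth, and $G=sF^*-sb$ outside a compact set. By homogeneity,
\begin{equation}\label{e:growth}
G\ge sF^*-C,\qquad |\nabla_pG|\le C,\qquad |\nabla_xG|\le C(1+|p|).
\end{equation}
Outside $D$, Euler's identity gives $Q=rh'(r)-h(r)$ with $r=F^*$. This function of
$r$ has derivative $rh''\ge0$ and equals $sb$ for large $r$. Therefore
\begin{equation}\label{e:Q}
Q\le C\ \text{ everywhere},\qquad Q\le sb<c\ \text{ outside }D .
\end{equation}

\subsection{Polygons and the truncated gradient flow}
Let $N\ge3$. We write a point of $(TM)^N$ as $z=(x,p)$, with vertices
$z_i=(x_i,p_i)$, $i\in\Z/N\Z$, and we put $u_i:=x_{i+1}-x_i$. Let
$G_i:=G(i/N,\cdot)$ and $Q_i:=Q(i/N,\cdot)$. The \emph{discrete action} is
\[
A(z):=\sum_i\langle p_i,u_i\rangle-\frac1N\sum_iG_i(z_i).
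\]
Since $G=K\le-c$ on the zero section,
\begin{equation}\label{e:zero}
A(x,0)\ge c\qquad\text{for all }x\in M^N .
\end{equation}
The two components of the gradient of $A$ with respect to $z_i$ are
\begin{align}
\nabla_{p_i}A&=P_{x_i}u_i-\tfrac1N\nabla_pG_i(z_i),\label{e:gradp}\\
\nabla_{x_i}A&=-P_{x_i}(p_i-p_{i-1})-\tfrac1N\nabla_xG_i(z_i)
+O(|p_i||u_i|^2).\label{e:gradx}
\end{align}
The first formula is immediate. For the second, move $z_i$ with velocity
$(\xi,\eta)$, where $P_{x_i}\eta=0$. The first sum in $A$ then has derivative
$\langle p_{i-1}-p_i,\xi\rangle+\langle\eta,u_i\rangle$. The vector $\eta$ is
normal to $M$, and $|\eta|\le C_0|\xi||p_i|$ by \eqref{e:tangent}. So
\eqref{e:chord} gives $|\langle\eta,u_i\rangle|\le C_0^2|\xi||p_i||u_i|^2$.
From \eqref{e:gradp} we also obtain
\begin{equation}\label{e:pair}
\sum_i\langle p_i,\nabla_{p_i}A\rangle=A(z)-\frac1N\sum_iQ_i(z_i).
\end{equation}

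Fix $\eps>0$, independent of $N$, such that $C_0\eps\le1/2$ and the
$\eps$-neighborhood of $M$ in $\R^d$ retracts onto $M$. Let
$\Lambda_N\subset M^N$ be the set of $x$ such that $\max|u_i|<\eps$ and the closed
polygon with vertices $x_i$ retracts to a loop in the class $\alpha$. Choose a
smooth $\chi:M^N\to[0,1]$ that equals $1$ where $\max|u_i|\le\eps/2$ and $0$ where
$\max|u_i|\ge\eps$. Let $\phi^\tau$ be the flow on $(TM)^N$ defined by
\begin{equation}\label{e:flow}
\frac{dx_i}{d\tau}=-\chi(x)\nabla_{x_i}A,\qquad
P_{x_i}\frac{dp_i}{d\tau}=-\nabla_{p_i}A .
\end{equation}
It exists for all times, because $M$ is compact and $\nabla_{p_i}A$ is bounded, so
that $|p_i|$ grows at most linearly. Each fiber over $\{\max|u_i|\ge\eps\}$ is
invariant. Hence a flow line that starts over $\Lambda_N$ keeps $\max|u_i|<\eps$,
and by continuity it stays over $\Lambda_N$. Along every flow line,
\begin{equation}\label{e:decrease}
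\frac{dA}{d\tau}=-e,\qquad\text{where }\
e:=\sum_i\big(\chi|\nabla_{x_i}A|^2+|\nabla_{p_i}A|^2\big).
\end{equation}

\section{The proof of Theorem~\ref{thm:action}}\label{s:action}

The three steps of the introduction are the following lemmas. Each holds for all
sufficiently large $N$.

\begin{lemma}\label{lem:link}
There is a point $z$ over $\Lambda_N$ such that $A(\phi^\tau z)\ge c$ for all
$\tau\ge0$.
\end{lemma}

\begin{lemma}\label{lem:return}
There is a point $z$ over $\Lambda_N$ such that $A(z)\ge c$, $e(z)\le N^{-4}$, and
$z_j\in D$ for some $j$.
\end{lemma}

\begin{lemma}\label{lem:euler}
Any point $z$ as in Lemma~\ref{lem:return} satisfies, for all $i$,
\[
|p_i|\le C,\qquad z_{i+1}-z_i=\tfrac1NX_G(i/N,z_i)+O(N^{-2}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
For each large $N$ take a point as in Lemma~\ref{lem:return}. Let
$z^N:S^1\to\R^{2d}$ be the piecewise affine loop whose value at $i/N$ is its
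$i$-th vertex. By Lemma~\ref{lem:euler} these loops are uniformly bounded and
uniformly Lipschitz. By the Arzel\`a--Ascoli theorem a subsequence converges
uniformly to a loop $z$, which lies in $TM$. By Lemma~\ref{lem:euler} again,
along this subsequence
\[
z^N(t)-z^N(0)\longrightarrow\int_0^tX_G(t',z(t'))\,dt' .
\]
Thus $z$ is a $1$-periodic orbit of $X_G$. Its class is $\alpha$, since the
polygons lie over $\Lambda_N$ and converge uniformly.

Every $z^N$ meets the compact set $D$, hence so does $z$. On
$\partial D=\{F^*=\rho\}$ the field $X_G$ vanishes for all $t$, so no orbit passes
from $D$ to its complement. Therefore $z$ lies in $D$. There $G=K$ and $X_G=X_K$,
so $z$ is an orbit of $K$.

Finally, for the chosen polygons the left side of \eqref{e:pair} is $O(N^{-1})$,
since $|p_i|\le C$ and $|\nabla_{p_i}A|\le N^{-2}$. Using $\dot x=\nabla_pG$ and
$A\ge c$, we get
\[
\mathscr A_K(z)=\int_0^1Q(t,z(t))\,dt
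=\lim\frac1N\sum_iQ_i\big(z^N(i/N)\big)\ge c .\qedhere
\]
\end{proof}

\section{Computing the BPS capacity}\label{s:cap}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Theorem~\ref{thm:action} with $c=\max\{l^F_\alpha,a\}$ gives the upper bound. For
the lower bound we use the usual radial example, as in \cite{BPS}. Let
$0<c<m<\max\{l^F_\alpha,a\}$. Choose a smooth function $f$ on $[0,\infty)$ with
$0\le f'\le m$ that equals $-c$ near $0$ and vanishes on a neighborhood of
$[1,\infty)$. Then $K:=f\circ F^*$ belongs to $\mathscr K_c$.

If $p\ne0$ and $v$ attains the maximum defining $F^*(x,p)$, then
$q\mapsto F^*(x,q)-\langle q,v\rangle$ has a minimum at $p$. So $\nabla_pF^*=v$,
and $F(x,\nabla_pF^*)\le1$. Hence every $1$-periodic orbit of $K$ projects to a
loop of $F$-length at most $m$. Its action is the integral of $rf'(r)-f(r)$, where
$r=F^*(z(t))$. This expression vanishes for $r\ge1$ and is at most
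$mr+m(1-r)=m$ for $r\le1$. Since $m<l_\alpha^F$ or $m<a$, no orbit in the class
$\alpha$ has action at least $a$.
\end{proof}

\section{Proof of the main theorem and its applications}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $K(t,z):=-H(-t,z)$ belongs to $\mathscr K_c$ with $c=l^F_\alpha$. By
Theorem~\ref{thm:action} it has a $1$-periodic orbit $z$ in the class $\alpha$.
Then $t\mapsto z(-t)$ is a $1$-periodic orbit of $H$ in the class $-\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
The function $F^*$ is still continuous, homogeneous, and positive away from the
zero section. Approximate it from above by a smooth function on the Euclidean unit
sphere bundle, and extend homogeneously. This gives $\Phi\ge F^*$, smooth away
from the zero section, with $\Phi<1$ on the support of $K$.
Inequality~\eqref{e:dual} holds with $\Phi$ in place of $F^*$.
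Sections~\ref{s:discrete}, \ref{s:action} and~\ref{s:tech} use no smoothness of
$F$ and no convexity of $F$ or $F^*$, so they apply word for word with $\Phi$ in
place of $F^*$.
\end{proof}

\section{Proof of the main technical results}\label{s:tech}

\subsection{The degree argument, proof of Lemma~\ref{lem:link}}
\begin{proof}
Since $l_\alpha^F<s$, the class $\alpha$ contains a smooth loop $\gamma$ of length
$<s$. Pick a smooth function $\sigma>F(\gamma,\dot\gamma)$ on $S^1$ with
$s':=\int_0^1\sigma\,dt<s$. After reparametrizing $\gamma$ by
$\frac1{s'}\int_0^t\sigma$, we have $F(\gamma,\dot\gamma)<s'$ everywhere. Put
$\bar x_i:=\gamma(i/N)$. For large $N$ we have $\bar x\in\Lambda_N$ and
\[
F\big(\bar x_i,P_{\bar x_i}(\bar x_{i+1}-\bar x_i)\big)\le s'/N
\qquad\text{for all }i,
\]
because $NP_{\bar x_i}(\bar x_{i+1}-\bar x_i)=\dot\gamma(i/N)+O(N^{-1})$. By
\eqref{e:dual} and \eqref{e:growth}, for $q$ in the vector space
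$V:=\prod_iT_{\bar x_i}M$,
\[
A(\bar x,q)\le C-\frac{s-s'}N\sum_iF^*(\bar x_i,q_i).
\]
So there is a closed ball $B\subset V$, centered at $0$, with $A(\bar x,\cdot)<c$
on $\partial B$.

For $q\in B$ write $\phi^\tau(\bar x,q)=(x(\tau),p(\tau))$. Let $f_\tau(q)\in V$
be obtained by parallel transport of each $p_i(\tau)$ back to $\bar x_i$ along the
path $x_i|_{[0,\tau]}$. Then $f_\tau(q)$ is continuous in $(\tau,q)$, $f_0$ is the
inclusion, and $f_\tau(q)=0$ exactly when $p(\tau)=0$. If $q\in\partial B$ and
$\tau\ge0$, then $A(\phi^\tau(\bar x,q))<c$ by \eqref{e:decrease}, so
$f_\tau(q)\neq0$ by \eqref{e:zero}. By homotopy invariance of the Brouwer degree,
every $f_\tau$ with $\tau\ge0$ has a zero in $B$. By \eqref{e:zero}, this zero
belongs to
\[
B_\tau:=\{q\in B\mid A(\phi^\tau(\bar x,q))\ge c\}.
\]
The sets $B_\tau$ are thus nonempty and compact, and they decrease as $\tau$
increases. Take $z=(\bar x,q)$ with $q$ in their intersection.
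\end{proof}

\subsection{Returns to the disk bundle, proof of Lemma~\ref{lem:return}}
\begin{proof}
Let $z(\tau)$, $\tau\ge0$, be the flow line given by Lemma~\ref{lem:link}. It lies
over $\Lambda_N$, and $A\ge c$ on it. Let $J$ be the closed set of times at which
at least one vertex is in $D$. By \eqref{e:flow}, \eqref{e:pair} and \eqref{e:Q},
\[
\frac d{d\tau}\,\frac12\sum_i|p_i|^2=\frac1N\sum_iQ_i(z_i)-A\le
\begin{cases}C&\text{if }\tau\in J,\\ sb-c<0&\text{if }\tau\notin J.\end{cases}
\]
Since $\sum|p_i|^2$ cannot become negative, $J$ has infinite measure. On the other
hand, \eqref{e:decrease} gives $\int_0^\infty e(z(\tau))\,d\tau\le A(z(0))-c$.
Hence $e(z(\tau))\le N^{-4}$ for some $\tau\in J$.
\end{proof}

\subsection{Euler polygons, proof of Lemma~\ref{lem:euler}}
\begin{proof}
We have $|\nabla_{p_i}A|\le N^{-2}$, so $P_{x_i}u_i=O(N^{-1})$ by \eqref{e:gradp}
and \eqref{e:growth}. Since $|u_i|<\eps$, the first inequality in \eqref{e:chord}
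gives $|u_i|\le2|P_{x_i}u_i|=O(N^{-1})$. Using it once more, we obtain
\begin{equation}\label{e:dx}
x_{i+1}-x_i=\tfrac1N\nabla_pG_i(z_i)+O(N^{-2}).
\end{equation}
In particular $\chi(x)=1$ for large $N$, and so $|\nabla_{x_i}A|\le N^{-2}$ as
well. Now \eqref{e:gradx} reads
\begin{equation}\label{e:dp}
P_{x_i}(p_i-p_{i-1})=-\tfrac1N\nabla_xG_i(z_i)+O\big(N^{-2}(1+|p_i|)\big).
\end{equation}
The normal part of $p_i-p_{i-1}$ is
\[
(I-P_{x_i})(p_i-p_{i-1})=(P_{x_i}-P_{x_{i-1}})p_{i-1}=O(N^{-1}|p_{i-1}|).
\]
With $m_i:=1+|p_i|$, these two estimates and \eqref{e:growth} give
\[
|p_i-p_{i-1}|\le\frac CN(m_i+m_{i-1}),\qquad\text{hence}\qquad
m_i\le\frac{N+C}{N-C}\,m_{i-1}.
\]
Start at a vertex $z_j\in D$ and go once around the polygon. Since
$\big(\frac{N+C}{N-C}\big)^N\to\exp(2C)$, all the $|p_i|$ are bounded
independently of $N$. It follows that $z_{i+1}-z_i=O(N^{-1})$.

The vertices therefore lie in a fixed compact subset of the submanifold $TM$ of
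$\R^{2d}$. So the chord $z_{i+1}-z_i$ differs by $O(N^{-2})$ from a vector
$(\xi,\eta)$ tangent to $TM$ at $z_i$. Apply \eqref{e:dx}, and apply \eqref{e:dp}
with index $i+1$. In the latter, replacing $P_{x_{i+1}}$ and
$\nabla_xG_{i+1}(z_{i+1})$ by $P_{x_i}$ and $\nabla_xG_i(z_i)$ costs $O(N^{-2})$.
We find
\[
\xi=\tfrac1N\nabla_pG_i(z_i)+O(N^{-2}),\qquad
P_{x_i}\eta=-\tfrac1N\nabla_xG_i(z_i)+O(N^{-2}).
\]
By \eqref{e:tangent} and \eqref{e:ham}, this means that
$(\xi,\eta)=\frac1NX_G(i/N,z_i)+O(N^{-2})$.
\end{proof}

\end{document}
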